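\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The Blocklength--Storage--Redundancy Tradeoff for Universal Compression of Parametric Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One-pass universal compression of a smooth $d$-dimensional parametric family is studied when the model kept by the compressor has at most $S$ states. With unlimited storage, the minimax redundancy at blocklength $n$ is about $\frac d2\log n$. For every $S$, it is shown to equal
$\log n+nS^{-2/d}+(n^{(d+1)/2}/S)^{2/(2d+3)}$
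up to a polylogarithmic factor. Logarithmic redundancy thus begins at $S\approx n^{(d+1)/2}$. For $S=n^\alpha$ beyond this threshold, the exact coefficient of $\log n$ is derived. It is piecewise linear in $\alpha$, and reaches $\frac d2$ only at $\alpha=d$. Hence the classical redundancy requires twice as many bits of storage as it takes to write down the parameter to statistical precision. The converses extend to all one-pass encoders, including one-to-one encoders. The results hold for memoryless and Markov families, which need not be exponential.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} universal compressor learns the source while it encodes. The classical theory measures the cost of this learning in code length, and lets the compressor remember whatever it wishes. A compressor that reads its input once, however, knows the past only through what it has stored. It is therefore natural to ask how much storage universality requires, and what is lost with less.

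For a smooth family with $d$ parameters, the minimax redundancy of prefix codes is $\frac d2\log n$ to leading order \cite{kt,rissanen,clarke}. Dropping the prefix condition changes the coefficient to $\frac d2-1$. This was shown for all memoryless sources in \cite{kosut,beirami}, and for the $\epsilon$-coding rate of exponential families by Iri and Kosut \cite{iri}. Their code sorts sequences using a sufficient statistic quantized into $\mathcal O(n^d)$ cells. They list the tradeoff among blocklength, storage and complexity as a direction for future work.

Inference with finitely many states goes back to Hellman and Cover \cite{hellman}; see \cite{survey} for a review. For time-invariant machines and unlimited data, the squared error in estimating the bias of a coin is of order $1/S$ \cite{leighton,berg}. The corresponding binary coding and prediction problems are treated in \cite{rajwan,meron}. At finite sample size, streaming estimation of a Gaussian mean is studied in \cite{jain,wu}. Testing a coin of bias $n^{-1/2}$ needs polynomially many states \cite{bgw}, and this remains so for biases polynomially smaller than $n^{-1/3}$, which is the threshold \cite{bgz}. These finite-sample results concern a final estimate or decision. A compressor is charged at every step, so the same memory must hold a good estimate and do the work of improving it. To our knowledge, the resulting tradeoff has not been determined for any parametric family, including the Bernoulli family.

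In this paper we determine it for all regular families, with average redundancy as the performance metric. Let $R_n(S)$ be the minimax redundancy of sequential probability assignments with $S$ states. We show that, up to a polylogarithmic factor, $R_n(S)$ equals
\begin{equation}\label{Phi}
\Phi_n(S):=\log n+\frac{n}{S^{2/d}}+\left(\frac{n^{(d+1)/2}}{S}\right)^{\frac{2}{2d+3}}.
\end{equation}
The first term is the usual cost of universality. The second is the cost of rounding the parameter to $S$ values. The third is the cost of learning and predicting in the same memory. When $S=n^\alpha$ with $\alpha>\frac{d+1}2$, we also find the exact coefficient of $\log n$. It equals $\frac d2$ if and only if $\alpha\ge d$. So the $d\log_2 n$ bits that name a quantized type of \cite{iri} are also the storage needed for optimal one-pass compression.

Our low-storage code learns the parameter from its least significant digit upward, as in Kitaev's phase estimation \cite{kitaev}. While doing so it deliberately forgets digits that it already knew. The converses bound the Fisher information of the state and then apply the van Trees inequality \cite{gill}, a route also taken in \cite{wu}. We need two such bounds, both valid when only a small part of the state space is in typical use. The first adapts the comparison of variance and spread from the maximum overhang problem \cite{overhang}, and is a Fisher information form of the $n^{-1/3}$ threshold of \cite{bgz}. The second adds up information over time scales, in the spirit of \cite{bgw} and of multiscale entropy arguments \cite{hochman}.

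Section \ref{sec:problem} formulates the problem, and Section \ref{sec:codes} describes two codes. The main theorems are stated in Section \ref{sec:main}. Section \ref{sec:aux} collects the lemmas behind the converse, and Section \ref{sec:proof} proves the theorems. Markov families are treated in Section \ref{sec:markov}, and Section \ref{sec:conclusion} concludes. The longer proofs of lemmas are in the appendices.

\section{Problem Statement}\label{sec:problem}
Let $\X$ be a finite alphabet, and let $\Theta\subset\mathbb R^d$, $d\ge1$, be compact with non-empty interior. A family $\{p_\theta\}$ of distributions on $\X$ is \emph{regular} if $\theta\mapsto p_\theta$ is one-to-one on $\Theta$ and, on an open set containing $\Theta$,
\begin{enumerate}
\item each $p_\theta(x)$ is positive and twice continuously differentiable in $\theta$;
\item the Fisher information $I(\theta)=\Cov_\theta(\nabla\log p_\theta(X))$ is positive definite.
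\end{enumerate}
The exponential families of \cite{iri} are regular, and so are smoothly embedded curved families. The symbols $X_1,\dots,X_n$ are i.i.d.\ $p_\theta$. Logarithms are natural and $|\cdot|$ is the Euclidean norm. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the family and on accuracy parameters such as $\gamma$, but not on $n$, $S$ or $\theta$. We take $n$ large throughout.

An \emph{$S$-state code} consists of next-state maps $f_t$ and probability assignments $q_t(\cdot|z)$, for $t=1,\dots,n$ and $z\in\{1,\dots,S\}$. It acts by
\[
Z_0=1,\qquad Z_t=f_t(Z_{t-1},X_t),\qquad q(X^n)=\prod_{t=1}^n q_t(X_t|Z_{t-1}).
\]
The quantity of interest is
\begin{equation}\label{Rdef}
R_n(S)=\inf\sup_{\theta\in\Theta}\E_\theta\log\frac{p_\theta(X^n)}{q(X^n)}
=\inf\sup_{\theta\in\Theta}\sum_{t=1}^n\E_\theta D\big(p_\theta\,\|\,q_t(\cdot|Z_{t-1})\big),
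\end{equation}
where the infimum is over $S$-state codes. We call the divergence in the last sum the \emph{loss} at step $t$.

Two conventions are built into this definition. First, the maps may depend on $t$, as in a read-once branching program, so the clock is free. Second, following the separation of modeling from coding \cite{langdon}, $S$ counts the states of the model and not the registers of the arithmetic coder that it drives.

Neither convention weakens the converse. A \emph{one-pass encoder} with $S$ states has next-state maps as above, and at step $t$ emits a possibly empty binary string $w_t(Z_{t-1},X_t)$. Here $S$ counts all of its memory. Let $\ell(x^n)$ be the total output length in nats.

\begin{Lemma}[One-Pass Encoders]\label{lem:enc}
For a one-pass encoder with $S$ states, $\sup_\theta\E_\theta[\ell(X^n)+\log p_\theta(X^n)]$ is at least $R_n(S)$ if the outputs form a prefix code. It is at least $R_n(S)-\log n-C$ if the encoder is one-to-one.
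\end{Lemma}
\begin{proof}
Put $K_n\equiv1$ and $K_{t-1}(z)=\sum_x2^{-|w_t(z,x)|}K_t(f_t(z,x))$, where $|w|$ is the length of $w$. Then
$q_t(x|z)=2^{-|w_t(z,x)|}K_t(f_t(z,x))/K_{t-1}(z)$
defines an $S$-state code with $q(x^n)=e^{-\ell(x^n)}/K_0(1)$. The Kraft sum $K_0(1)$ is at most $1$ for a prefix code, and at most $n\log_2|\X|+1$ for a one-to-one code.
\end{proof}

\section{Two Counting Codes}\label{sec:codes}
Both codes replace $\theta$ by the mean of an integer-valued statistic, which can be counted exactly. Let $n_0=\lceil\log^4n\rceil$.

\begin{Lemma}[Local Statistics]\label{lem:chart}
Fix $\gamma\in(0,1]$. There are finitely many \emph{charts}, each consisting of a set $U\subset\Theta$, a statistic $T:\X\to\mathbb Z^d$, a number $K>0$, and distributions $q_v$, $v\in\mathbb R^d$, whose probabilities are bounded away from zero. For $\theta\in U$ and $\mu=\E_\theta T(X)$,
\begin{equation}\label{chart}
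\operatorname{Var}_\theta T_i(X)\le(1+\gamma)K^2,\qquad D(p_\theta\|q_v)\le\frac{1+\gamma}{2K^2}|v-\mu|^2\quad\text{for all }i,v.
\end{equation}
Moreover, a function of the type of $X^{n_0}$ selects a chart with $\theta\in U$ with probability at least $1-n^{-2}$, for every $\theta\in\Theta$.
\end{Lemma}
\begin{proof}
See Appendix \ref{app:chart}.
\end{proof}

Each code begins with a \emph{warm-up} of $n_0$ symbols, during which it stores the current type and predicts by the add-one rule. This takes at most $(n_0+1)^{|\X|}$ states and costs redundancy at most $|\X|\log(n_0+1)$. The code then keeps only the selected chart. It stops after $n$ symbols, wherever it is in its schedule.

\subsection{The Digit Code}
Take $\gamma=1$. After an integer shift and division by a fixed power $2^b$, the statistic $T$ becomes a statistic $\tau$ with coordinates in $2^{-b}\mathbb Z\cap[\frac14,\frac34]$. Let $u=\E_\theta\tau(X)$. By \eqref{chart}, predicting with an estimate $v$ of $u$ incurs loss at most $C|v-u|^2$.

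The code has an integer parameter $h\ge0$. Put $r=2^{dh}$, and divide $[0,1)^d$ into $r$ dyadic cubes of side $2^{-h}$, called \emph{regions}. Let $\lambda=\lceil C_0\log n\rceil$ for a large constant $C_0$.

A \emph{level-$l$ measurement} of coordinate $i$ reads $\lambda4^l$ symbols and sums $\tau_i$ modulo $\lambda2^l$. It uses a counter with $2^b\lambda2^l$ states, and returns the empirical mean of $\tau_i$ modulo $2^{-l}$.

\emph{Routine $k$} goes through the levels $l=k,k-1,\dots,0$. At each level it measures the $d$ coordinates in turn and updates a vector $y$. At level $k$, it sets $y_i$ to the measurement rounded to a multiple of $2^{-k-4}$. At level $l<k$, the residue $y_i$ modulo $2^{-l-1}$ has two lifts modulo $2^{-l}$, and the routine keeps the one closer to the measurement. The output is $y\in[0,1)^d$. The routine reads fewer than $2d\lambda4^k$ symbols.

The code holds an estimate $v$, initially $(\frac12,\dots,\frac12)$, and runs in epochs $k=0,1,\dots$. Epoch $k$ consists of $r$ slots of $2d\lambda4^k$ symbols, one slot for each region. In each epoch the code acts as follows.
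\begin{enumerate}
\item It predicts with $v$ until the slot of the region containing $v$ begins.
\item It then runs routine $k$. During level $l$ it retains, of $v$, only the dyadic cube of side $2^{-l'}$ containing $v$, where
\[
l'=\max\{h,\ l-\lceil dh/2\rceil\}.
\]
It predicts with the center of that cube. These cubes grow as $l$ decreases, so each determines the next.
\item It replaces $v$ by the output $y$, and predicts with it for the rest of the epoch.
\end{enumerate}
Thus a counter is needed for only one region at a time, and the clock tells which one.

\subsection{The Rotating Counter Code}
This code is used when $S$ is large. For each coordinate $i$, let $\Sigma_i$ be the sum of $T_i(X_s)$ over the $N_i$ past times at which $i$ was \emph{active}. The schedule is deterministic, so $N_i$ need not be stored. The code stores an approximation $\hat\Sigma_i$ of $\Sigma_i$, and predicts with $q_v$, where $v_i=\hat\Sigma_i/N_i$.

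The sums are initialized in a second warm-up of $n_0$ symbols, in which all coordinates are active. Put $t_0=2n_0$. Round $k\ge0$ starts after $t_k$ symbols, and has $d$ subrounds of $\ell_k=\lceil\gamma t_k/d\rceil$ symbols each. Define
\begin{equation}\label{jt}
j(t)=\max\big\{j\le d:\ (\sqrt t\,\log^2n)^{d+j}\le S\big\},\qquad j_k=j(t_k).
\end{equation}
In subround $a$ of round $k$, the coordinates $a,\dots,a+j_k-1$ (mod $d$) are active. For each of them, the code sums $T_i$ modulo $\lceil\sqrt{t_k}\log n\rceil$. At the end of the subround, it finds the integer with this residue that is closest to $\ell_kv_i$, adds it to $\hat\Sigma_i$, and updates $N_i$ and $v_i$. Before each subround of round $k$, every $\hat\Sigma_i$ is truncated to $[-Ct_k,Ct_k]$, with $C$ large, and rounded to a multiple of $g_k=\sqrt{t_k}/\log n$.

\section{Main Result}\label{sec:main}
The first theorem gives the order of the redundancy for every amount of storage.

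\begin{Theorem}\label{thm:order}
For every regular family there are constants $c,C>0$ such that, for all large $n$ and all $S\ge1$,
\[
c\,\Phi_n(S)\le R_n(S)\le(\log n)^C\,\Phi_n(S),
\]
where $\Phi_n(S)$ is defined in \eqref{Phi}.
\end{Theorem}

In particular, if $S=n^{\alpha+o(1)}$, then
\[
R_n(S)=\begin{cases}
n^{1-2\alpha/d+o(1)}, & 0\le\alpha\le\frac{d(d+2)}{2(d+3)},\\
n^{(d+1-2\alpha)/(2d+3)+o(1)}, & \frac{d(d+2)}{2(d+3)}\le\alpha\le\frac{d+1}2.
\end{cases}
\]
The second theorem gives the exact leading term for all larger $\alpha$.

\begin{Theorem}\label{thm:const}
For every regular family, if $S=n^{\alpha+o(1)}$ with $\alpha>\frac{d+1}2$, then $R_n(S)=(\kappa_d(\alpha)+o(1))\log n$, where
\begin{equation}\label{kappa}
\kappa_d(\alpha)=\frac{d^2}2\int_0^1\frac{d\beta}{\min\{d,\lfloor2\alpha/\beta\rfloor-d\}}
=\frac d2+\frac{d^2}2\sum_{k=1}^{d-1}\frac1{k(k+1)}\left(1-\frac{2\alpha}{d+k+1}\right)_+.
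\end{equation}
\end{Theorem}

The two expressions agree because $\frac1j=\frac1d+\sum_{k=j}^{d-1}\frac1{k(k+1)}$. The integral has a simple reading. At time $t=n^\beta$, the current estimate occupies a factor $t^{d/2}$ of the states, and each counter occupies a further factor $t^{1/2}$. With room for $j$ counters, the loss per symbol is $d^2/(2jt)$. A fraction of a counter is of no use.

Since $\kappa_d(\alpha)>\frac d2$ for $\alpha<d$, and $R_n(S)$ is non-increasing in $S$, the two theorems and Lemma \ref{lem:enc} give the following.

\begin{Corollary}
Let $\alpha<d$. No sequence of one-pass prefix encoders with $n^\alpha$ states has worst-case average redundancy $(\frac d2+o(1))\log n$. No sequence of one-pass one-to-one encoders with $n^\alpha$ states has worst-case average redundancy $(\frac d2-1+o(1))\log n$.
\end{Corollary}

\begin{Example}
For Bernoulli sources with parameter in a compact subinterval of $(0,1)$, the redundancy is $\log n+n/S^2+(n/S)^{2/5}$ up to a polylogarithmic factor. With $\sqrt n$ states, enough to store the parameter to statistical precision, it is $n^{1/5+o(1)}$.
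\end{Example}

\begin{Example}
For ternary sources with probabilities bounded away from zero, $d=2$. The redundancy grows as a power of $n$ for $\alpha<\frac32$, and is asymptotic to $(2-\frac\alpha2)\log n$ for $\frac32<\alpha\le2$.
\end{Example}

\section{Auxiliary Results}\label{sec:aux}
The first lemma turns a prediction into an estimate without losing a constant factor.

\begin{Lemma}[Prediction Implies Estimation]\label{lem:est}
Fix $\gamma\in(0,1)$ and an interior point $\theta_0$ of $\Theta$. There is a parametrization near $\theta_0$, with $I(\theta_0)=I_d$, such that every sufficiently small closed ball $\mathcal B$ about $\theta_0$ has the following property. On $\mathcal B$ we have $I(\theta)\preceq(1+\gamma)I_d$, and there is a map $q\mapsto\hat\theta(q)\in\mathcal B$ with
\[
D(p_\theta\|q)\ge\tfrac{1-\gamma}2|\hat\theta(q)-\theta|^2\qquad\text{for all $\theta\in\mathcal B$ and all distributions $q$.}
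\]
\end{Lemma}
\begin{proof}
By an affine change of parameter, take $\theta_0=0$ and $I(0)=I_d$. Let $s(x)$ be the gradient of $\log p_\theta(x)$ at $0$. The map $\theta\mapsto\E_\theta s(X)$ has Jacobian $I_d$ at $0$, and we use its value as the new parameter. Let $\hat\theta(q)$ be the projection of $\E_qs(X)$ onto $\mathcal B$. For small $\mathcal B$, the bound on $I(\theta)$ holds by continuity, and $p_\theta\le p_0/(1-\gamma)$ pointwise. If also $q\le p_0/(1-\gamma)$, Taylor's theorem and Bessel's inequality give
\[
D(p_\theta\|q)\ge\sum_x\frac{(p_\theta(x)-q(x))^2}{2\max\{p_\theta(x),q(x)\}}\ge\frac{1-\gamma}2\sum_x\frac{(p_\theta(x)-q(x))^2}{p_0(x)}\ge\frac{1-\gamma}2|\theta-\E_qs(X)|^2.
\]
Projection only reduces the last distance. For any other $q$, Pinsker's inequality bounds $D(p_\theta\|q)$ below by a positive constant, which exceeds the squared diameter of a small $\mathcal B$.
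\end{proof}

The next two lemmas limit the Fisher information that a state can accumulate. Consider a sequence $(Z_s,\xi_s)$ adapted to a filtration $(\F_s)$ on a finite probability space, with $\F_0$ trivial. We call it a \emph{scored chain} if
\begin{enumerate}
\item $\E[\xi_s|\F_{s-1}]=0$ and $|\xi_s|\le B$;
\item given $Z_s$, the future $(Z_{s'},\xi_{s'})_{s'>s}$ is independent of $\F_s$.
\end{enumerate}
Put $M_t=\E[\xi_1+\dots+\xi_t|Z_t]$. The state of a code, together with $\xi_s=\nabla\log p_\theta(X_s)$, is a scored chain under $\PP_\theta$. In that case $M_t$ is the gradient of the log-probability of $Z_t$. Hence $\E_\theta|M_t|^2=\tr J_t(\theta)$, where $J_t(\theta)$ is the Fisher information of $Z_t$.

\begin{Lemma}[Overhang Bound]\label{lem:over}
For a scored chain with real-valued $\xi_s$, and any sets of states $G_1,\dots,G_t$,
\[
\E M_t^2\le18B^2\sum_{s=1}^t\PP(Z_s\notin G_s)+55B^2\Big(\sum_{s=1}^t(|G_s|+1)\Big)^{2/3}.
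\]
\end{Lemma}
\begin{proof}
See Appendix \ref{app:over}.
\end{proof}

\begin{Lemma}[Counter Bound]\label{lem:rank}
Let $j\in\{0,\dots,d-1\}$ and $0<\delta<\frac12$. There are $\eta>0$ and $t_*$, depending only on $d,B,\delta$, with the following property. Consider a scored chain with $\xi_s\in\mathbb R^d$ and $\Cov(\xi_s|\F_{s-1})\preceq I_d$. If $t\ge t_*$ and sets of states $G_0,\dots,G_{t-1}$ satisfy
\[
\frac1t\sum_{s<t}|G_s|\le t^{\frac{j+1}2-\delta},\qquad\frac1t\sum_{s<t}\PP(Z_s\notin G_s)\le\eta,
\]
then $\E|M_t|^2\le(j+\delta)t$.
\end{Lemma}
\begin{proof}
See Appendix \ref{app:rank}.
\end{proof}

\section{Proof of Theorems \ref{thm:order} and \ref{thm:const}}\label{sec:proof}
\subsection{Achievability}
After the warm-up the loss per symbol is bounded. Events of probability $\mathcal O(n^{-2})$ therefore contribute $o(1)$ to the redundancy. In particular, we may condition on the first warm-up and assume that the chart is correct.

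\emph{Theorem \ref{thm:order}.} Use the digit code, with $r$ the smallest power of $2^d$ that is at least $C_1\Phi_n(S)\log^2n$, for a large constant $C_1$. If $r>n$ or $S<(n_0+1)^{|\X|}$, then $n\le(\log n)^C\Phi_n(S)$, and the uniform assignment suffices. Assume that neither holds.

Call a level-$l$ measurement accurate if the empirical mean is within $2^{-l}/16$ of $u_i$. Over all slots, fewer than $n$ measurements are scheduled. By Hoeffding's inequality, for large $C_0$, all of them are accurate with probability at least $1-n^{-2}$. We work on this event.

After level $l$ of routine $k$, each $y_i$ is within $2^{-k}/8$ of $u_i$ modulo $2^{-l}$. This is clear for $l=k$. For $l<k$, induction shows that one lift is within $2^{-k}/8\le2^{-l}/16$ of $u_i$, and hence within $2^{-l}/8$ of the measurement. The other lift is at least $3\cdot2^{-l}/8$ from the measurement, so the correct one is kept. As $u_i\in[\frac14,\frac34]$, the output is within $2^{-k}/8$ of $u_i$ in the ordinary sense. It follows that $\|v-u\|_\infty\le2^{-k}$ throughout epoch $k$.

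Outside the routine, the total loss in epoch $k$ is at most $r\cdot2d\lambda4^k\cdot C4^{-k}=C\lambda r$. During level $l$, each coordinate of the estimate in use has error at most $2^{-l'}+2^{-k}\le3\cdot2^{-l}\sqrt r$. The level lasts $d\lambda4^l$ symbols, so it also costs at most $C\lambda r$. There are $\mathcal O(\log n)$ epochs, each with $\mathcal O(\log n)$ levels. The redundancy is therefore at most $Cr\log^3n\le C\Phi_n(S)\log^5n$.

We now count the configurations that can occur at a given time in epoch $k$, for any input. Outside the routine there are at most $C2^{kd}$. Inside it, the clock determines the region, the level and the coordinate. The retained cube takes $2^{d(l'-h)}\le1+2^{dl}r^{-1-d/2}$ values. The vector $y$ takes at most $C2^{d(k-l)}$ values, and the counter takes $2^b\lambda2^l$. Since $l\le k$, the total is at most
\[
C\lambda\big(2^{kd}+2^{k(d+1)}r^{-1-d/2}\big).
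\]
Every epoch that starts before time $n$ has $2^k\le2\sqrt{n/r}$. So the number of states is at most
\[
C\log n\,\Big[(n/r)^{d/2}+n^{(d+1)/2}r^{-(2d+3)/2}\Big].
\]
By the choice of $r$, each term in the bracket is at most $S/(\sqrt{C_1}\log n)$. For large $C_1$ the code has at most $S$ states.

\emph{Theorem \ref{thm:const}.} Use the rotating counter code. Since $\alpha>\frac{d+1}2$, we have $j(t)\ge1$ for all $t\le n$. In round $k$ there are at most $C(\sqrt{t_k}\log n)^{d+j_k}\le S$ states, by \eqref{jt}. Each coordinate is active for $j_k\ell_k$ symbols of round $k$, and $j_k$ is non-increasing. Thus, throughout round $k$,
\begin{equation}\label{Ni}
N_i\ge\frac{j_k}d(t_k-n_0)\ge\frac{t_k}{2d}.
\end{equation}

By Hoeffding's inequality, with probability $1-\mathcal O(n^{-2})$, every subround sum and every $\Sigma_i$ occurring in round $k$ is within $C\sqrt{t_k\log n}$ of its mean, for all $k$. On this event we claim that all residues are decoded correctly. Suppose this has been so up to some subround of round $k$. Then truncation has had no effect, and $|\hat\Sigma_i-\Sigma_i|\le Cg_k$, because the rounding errors form a geometric series. By \eqref{Ni}, $\ell_kv_i$ is within $C\sqrt{t_k\log n}$ of the next subround sum. This is less than half the modulus, which proves the claim.

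Now $g_k=o(\sqrt{N_i})$ uniformly, and $\operatorname{Var}\Sigma_i\le(1+\gamma)K^2N_i$. By \eqref{chart} and \eqref{Ni}, the expected loss per symbol in round $k$ is at most
\[
(1+\gamma)^3\frac{d^2}{2j_k(t_k-n_0)}+Cn^{-2}.
\]
The warm-ups and the rounds with $t_k\le n_0^2$ contribute $\mathcal O(\log\log n)$. For a time $t$ in a later round, $t_k-n_0\ge t/(1+\gamma)^2$ and $j_k\ge j(t)$. Hence
\[
R_n(S)\le(1+\gamma)^5\sum_{t\le n}\frac{d^2}{2j(t)\,t}+\mathcal O(\log\log n).
\]
For all but finitely many $\beta\in(0,1)$, $j(n^\beta)$ tends to $\min\{d,\lfloor2\alpha/\beta\rfloor-d\}$. The sum is thus $(\kappa_d(\alpha)+o(1))\log n$. Let $\gamma\to0$.

\subsection{Converse}
Fix an $S$-state code and a ball $\mathcal B$ as in Lemma \ref{lem:est}. Draw $\theta$ from a smooth density $\pi$ supported in $\mathcal B$, with $I_\pi=\int|\nabla\pi|^2/\pi<\infty$. Put
\[
\hat\theta_t(z)=\hat\theta\big(q_{t+1}(\cdot|z)\big),\qquad e_t=\E|\hat\theta_t(Z_t)-\theta|^2,\qquad e=\sum_{t=0}^{n-1}e_t.
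\]
The redundancy of the code, averaged over $\pi$, is at least $\frac{1-\gamma}2e$. It therefore suffices to bound $e$ from below. Since we bound an average, randomized codes are covered as well.

Integration by parts shows that the inner product of $\hat\theta_t(Z_t)-\theta$ with the gradient of the joint log-density of $(\theta,Z_t)$ has mean $d$. The Cauchy--Schwarz inequality then gives the van Trees bound
\begin{equation}\label{vT}
e_t\ge\frac{d^2}{\E_\pi\tr J_t(\theta)+I_\pi}.
\end{equation}
For $\rho>0$, let $G_s(\theta)=\{z:|\hat\theta_s(z)-\theta|\le\rho\}$. Boundedness of $\pi$ and Markov's inequality give
\begin{equation}\label{good}
\E_\pi|G_s(\theta)|\le CS\rho^d,\qquad\sum_{s<n}\PP\big(Z_s\notin G_s(\theta)\big)\le\frac e{\rho^2}.
\end{equation}

\emph{Theorem \ref{thm:order}.} Take $\gamma=\frac12$. We show that $e$ is at least a constant times each term of \eqref{Phi}. First, $\tr J_t\le(1+\gamma)dt$, so \eqref{vT} gives $e\ge c\log n$. Second, take $\rho=cS^{-1/d}$ with $c$ small. By \eqref{good}, $G_t(\theta)$ is empty with probability at least $\frac12$. Hence $e\ge cnS^{-2/d}$.

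For the third term, apply Lemma \ref{lem:over} to each coordinate of the score and average over $\pi$. By \eqref{good} and concavity, for all $t<n$,
\[
\E_\pi\tr J_t(\theta)\le C\big[e\rho^{-2}+(n+nS\rho^d)^{2/3}\big].
\]
Summing \eqref{vT} over $t$, we find a constant $C_2$ such that, for every $\rho>0$,
\[
\frac ne\le C_2\big[e\rho^{-2}+(n+nS\rho^d)^{2/3}\big].
\]
Choose $\rho^2=2C_2e^2/n$. The first term on the right is then half of the left side. The two bounds already proved give $\rho^2\ge cS^{-2/d}$, that is, $S\rho^d\ge c$. Consequently
\[
(n/e)^{3/2}\le CnS\rho^d\le CnS\,e^dn^{-d/2}.
\]
Thus $e^{(2d+3)/2}\ge c\,n^{(d+1)/2}/S$, as required.

\emph{Theorem \ref{thm:const}.} We may assume $e\le C\log n$, since otherwise there is nothing to prove. Fix a small $\delta>0$, and let $n^\delta\le t<n$. Let $j$ be the least integer in $\{0,\dots,d-1\}$ with
\[
S\le t^{\frac{d+j+1}2-2\delta},
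\]
and put $j=d$ if there is none. We claim that, for large $n$ and all such $t$,
\begin{equation}\label{trJ}
\E_\pi\tr J_t(\theta)\le(1+\gamma)(j+2\delta)t.
\end{equation}
This is immediate if $j=d$. Otherwise take $\rho=t^{-1/2}\log n$. By \eqref{good}, the two averages in Lemma \ref{lem:rank} have $\pi$-means at most $Ct^{\frac{j+1}2-2\delta}\log^dn$ and $C/\log n$, respectively. So both hypotheses of that lemma hold outside a set of $\theta$ of probability $o(1)$, uniformly in $t$. Apply the lemma to the scores divided by $\sqrt{1+\gamma}$, and use $\tr J_t\le(1+\gamma)dt$ on the exceptional set. This proves \eqref{trJ}.

At $t=n^\beta$, the integer $j$ tends to $\min\{d,\lfloor2\alpha/\beta+4\delta\rfloor-d\}$ for all but finitely many $\beta$. Summing \eqref{vT} gives
\[
\liminf_{n\to\infty}\frac{R_n(S)}{\log n}\ge\frac{1-\gamma}{1+\gamma}\cdot\frac{d^2}2\int_\delta^1\frac{d\beta}{\min\{d,\lfloor2\alpha/\beta+4\delta\rfloor-d\}+2\delta}.
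\]
Letting $\delta\to0$ and then $\gamma\to0$ yields $\kappa_d(\alpha)$.

\section{Parametric Markov Class}\label{sec:markov}
Now let $p_\theta(x|\omega)$ be transition probabilities of a fixed order $m$. The context $\omega_t\in\X^m$ consists of the last $m$ symbols, and $\omega_0$ is fixed. Let $\nu_\theta$ be the stationary law of the context. Regularity is defined as before, with the transition probabilities in place of $p_\theta(x)$, and with
\[
I(\theta)=\sum_\omega\nu_\theta(\omega)\Cov_\theta\big(\nabla\log p_\theta(X|\omega)\,\big|\,\omega\big).
\]
The redundancy $R_n(S)$ is defined by the first expression in \eqref{Rdef}.

\begin{Theorem}
Theorems \ref{thm:order} and \ref{thm:const} hold for every regular Markov family of fixed order.
\end{Theorem}
\begin{proof}
We include the context in the state. This multiplies $S$ by a constant, which affects neither statement.

The context chain mixes geometrically, uniformly in $\theta$. For a function $g(\omega,x)$ with stationary mean $\bar g$, the solution $H$ of the Poisson equation gives
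\begin{equation}\label{poisson}
g(\omega_{s-1},X_s)-\bar g=\zeta_s+H(\omega_{s-1})-H(\omega_s),
\end{equation}
where $\zeta_s$ is a bounded martingale difference. The decomposition is continuous in $(\theta,g)$, and we may take $H=0$ when $g$ has zero conditional mean.

\emph{Achievability.} In Lemma \ref{lem:chart}, let $T(\omega,x)$ be a rounding of $K\nabla\log p_{\theta_0}(x|\omega)$, and let $\mu$ be its stationary mean. Replace the variance by the stationary variance of $\zeta_s$, and the divergence by the divergence rate. At $\theta_0$, the Jacobian of the stationary mean of the unrounded score is again $I(\theta_0)$, because the derivative of $\nu_\theta$ multiplies a conditional mean that vanishes. So the proof in Appendix \ref{app:chart} applies. The warm-ups count pairs $(\omega,x)$ and use the add-one rule in each context. By \eqref{poisson}, Azuma's inequality replaces Hoeffding's.

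For the digit code nothing else is needed, as the divergence in any context is at most a constant times the divergence rate. For the rotating counter code, $\Sigma_i$ is a sum over $\mathcal O(\log n)$ intervals. By \eqref{poisson}, the $L^2$ norm of $\Sigma_i-N_i\mu_i$ is at most $K\sqrt{(1+\gamma)N_i}+\mathcal O(\log n)$. The last term is negligible since $N_i\ge\log^4n$. The estimate is constant during a subround. Given the past, the expected loss over the subround is thus at most $\ell_k+C$ times the divergence rate. As $\ell_k\to\infty$, the bound of Section \ref{sec:proof} follows.

\emph{Converse.} The state and $\xi_s=\nabla\log p_\theta(X_s|\omega_{s-1})$ form a scored chain, so Lemma \ref{lem:over} and \eqref{vT} apply. Fix an interior point $\theta_0$. The distributions $\tilde p_\theta(\omega,x)=\nu_{\theta_0}(\omega)p_\theta(x|\omega)$ form a regular memoryless family with Fisher information $I(\theta_0)$ at $\theta_0$. Use the parametrization that Lemma \ref{lem:est} gives for this family. Choose a large constant $L$, and then a small ball $\mathcal B$, so that for every starting context and every $\theta\in\mathcal B$:
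\begin{enumerate}
\item under $\theta_0$, the law of the context after $L$ steps is at least $(1-\gamma)\nu_{\theta_0}$;
\item the probability of each string of length $L$ under $\theta$ is at least $1-\gamma$ times that under $\theta_0$;
\item the covariance of a sum of $L$ consecutive scores is at most $(1+\gamma)LI_d$.
\end{enumerate}
Define $\bar q(\cdot|\omega)=\E_{\theta_0}[q_{t+L+1}(\cdot|Z_{t+L})\,|\,Z_t,\ \omega_{t+L}=\omega]$, which is a function of $Z_t$. By the first two properties and convexity of divergence, the expected loss at step $t+L+1$, given $Z_t$, is at least
\[
(1-\gamma)^2D\big(\tilde p_\theta\,\|\,\nu_{\theta_0}\bar q\big)\ge\tfrac12(1-\gamma)^3|\hat\theta_t(Z_t)-\theta|^2,
\qquad\hat\theta_t(Z_t):=\hat\theta(\nu_{\theta_0}\bar q).
\]
This supplies the estimates $\hat\theta_t$, with $n-L$ in place of $n$.

Finally, group $L$ symbols into one step. By the third property, $\tr J_t\le(1+\gamma)dt+C$, and Lemma \ref{lem:rank} applies to the grouped scores divided by $\sqrt{(1+\gamma)L}$. Grouping increases the two averages in that lemma by at most a constant factor, and an incomplete group adds $\mathcal O(1)$ to $\tr J_t$. Hence \eqref{trJ} holds, and the remaining steps are unchanged.
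\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}
We determined how the minimax redundancy of a regular parametric family depends on blocklength and storage. There are two thresholds. Below $\frac{d+1}2\log_2n$ bits of storage the redundancy grows polynomially, and we found its exponent. Above this threshold it is logarithmic, and we found its coefficient. The coefficient falls to the classical value $\frac d2$ at $d\log_2n$ bits. The answer depends on the family only through $d$, and no sufficient statistic is needed to attain it.

Several questions remain open. The upper bound in Theorem \ref{thm:order} has a polylogarithmic gap, and Theorem \ref{thm:const} does not cover $\alpha=\frac{d+1}2$. Our converses remain valid when the clock and the arithmetic coder are charged to the storage, but we do not claim that they are then tight. It would also be interesting to find the corresponding tradeoff for the $\epsilon$-coding rate, and for hidden Markov families.

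\appendices

\section{Proof of Lemma \ref{lem:chart}: Local Statistics}\label{app:chart}
Fix $\theta_0\in\Theta$, and change the parameter linearly so that $I(\theta_0)=I_d$. Let $s(x)$ be the score at $\theta_0$, and let $T(x)$ be $Ks(x)$ rounded to $\mathbb Z^d$. The Jacobian of $\theta\mapsto\E_\theta T/K$ at $\theta_0$ is $\E_{\theta_0}[Ts^{\mathsf T}]/K$. As $K\to\infty$, this matrix and $\Cov_{\theta_0}(T/K)$ both tend to $I_d$. Fix $K$ large. By the inverse function theorem, $\mu=\E_\theta T$ is a local coordinate, with inverse $\theta(\mu)$.

We have $D(p_\theta\|p_{\theta'})=(\frac12+o(1))|\theta-\theta'|^2$ as $\theta,\theta'\to\theta_0$. So \eqref{chart} holds with $q_v=p_{\theta(v)}$ whenever $v$ and $\mu$ lie in a small closed ball about $\E_{\theta_0}T$. For $v$ outside this ball, use its projection onto the ball, which is closer to $\mu$. Let $U$ be the part of $\Theta$ parametrized by the interior of the ball.

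Finitely many such sets cover $\Theta$. There is an $\varepsilon>0$ such that the $\varepsilon$-neighborhood in $\Theta$ of each point lies in one of them. Let $\tilde\theta\in\Theta$ minimize the distance from $p_{\tilde\theta}$ to the empirical distribution of $X^{n_0}$. The inverse of $\theta\mapsto p_\theta$ is uniformly continuous, as $\Theta$ is compact. By Hoeffding's inequality, $|\tilde\theta-\theta|<\varepsilon$ with probability at least $1-Ce^{-cn_0}$. Select a chart that contains the $\varepsilon$-neighborhood of $\tilde\theta$.

\section{Proof of Lemma \ref{lem:over}: Overhang Bound}\label{app:over}
By scaling, take $B=1$. Define
\[
U_s(y)=\E|M_s-y|,\qquad AU(y)=\tfrac12\big(U(y-1)+U(y+1)\big).
\]
The Markov property gives $M_s=\E[M_{s-1}+\xi_s|Z_s]$. Given $\F_{s-1}$, the variable $\xi_s$ is centered and lies in $[-1,1]$. Two uses of convexity therefore give
\begin{equation}\label{UA}
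U_s\le AU_{s-1}.
\end{equation}

Let $\mathcal C$ be the class of convex, piecewise linear functions that equal $|y|$ for large $|y|$. Each $U\in\mathcal C$ has the form $\E|M-y|$, where $M$ is centered and has law $U''/2$. With $M'$ an independent copy of $M$, put
\[
V(U)=\int(U-|y|)\,dy=\E M^2,\qquad\mathcal E(U)=\int(1-U'^2)\,dy=2\E|M-M'|.
\]
Then $\mathcal E(U)\le\sqrt{8V(U)}$. We build $\max_{s\le t}U_s$ in small steps, and show that $V$ cannot grow much unless $\mathcal E$ grows too.

\emph{One step.} Let $U\in\mathcal C$. Let $W$ be convex and piecewise linear, with slopes in an interval $[a,a+2m]\subset[-1,1]$. Suppose that $W\le AU$, and put $U^+=\max\{U,W\}\in\mathcal C$. We claim that $\varepsilon:=\mathcal E(U^+)-\mathcal E(U)$ is non-negative and that
\begin{equation}\label{onestep}
V(U^+)-V(U)\le9m+6\sqrt\varepsilon.
\end{equation}

Put $\Delta=W-U$, so that $U^+=U+\Delta_+$. Integration by parts gives
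\[
\varepsilon=\int\big((\Delta_+)'\big)^2\,dy+2\int\Delta_+\,d(U^+)'\ge\int\big((\Delta_+)'\big)^2\,dy.
\]
For convex $F$ we have $AF-F=\phi*F''$, where $\phi(y)=\frac12(1-|y|)_+$. So $\psi=AW-W$ satisfies $0\le\psi\le m$ and $\int\psi\le m$. The assumption $W\le AU$ gives
\begin{equation}\label{two}
A\Delta\le\psi,\qquad\Delta\le\phi*U''.
\end{equation}
By the first inequality, for each $y$ one of $\Delta(y-1)$ and $\Delta(y+1)$ is at most $m$. The Cauchy--Schwarz inequality then gives $\Delta_+\le m+\sqrt\varepsilon$ everywhere.

Let $y_1=\sup\{y:U'(y)<a\}$ and $y_2=\inf\{y:U'(y)>a+2m\}$, allowing infinite values. The function $\Delta$ increases to the left of $y_1$ and decreases to the right of $y_2$. For $y\le y_1-2$, it follows that $\Delta(y)\le A\Delta(y+1)\le\psi(y+1)$. So this half-line contributes at most $m$ to $\int\Delta_+$. The same holds for $y\ge y_2+2$.

The measure $U''$ gives mass at most $2m$ to $(y_1,y_2)$. By the second inequality in \eqref{two}, the interval $(y_1+1,y_2-1)$ contributes at most $m$. The remaining set has length at most $6$, and contributes at most $6(m+\sqrt\varepsilon)$. This proves \eqref{onestep}.

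\emph{Summation.} At time $s$, the values of $M_s$ on the states in $G_s$ cut the line into at most $|G_s|+1$ open intervals. For each such interval $I$, let $W_I$ be the maximum of the affine pieces of $U_s$ that occur on $I$. Then $U_s=\max_IW_I$. The slopes of $W_I$ span an interval of length $2m_I$, where $m_I=\PP(M_s\in I)$, and $\sum_Im_I\le\PP(Z_s\notin G_s)$.

Start from $U=U_0=|y|$. For $s=1,\dots,t$, replace $U$ by $\max\{U,W_I\}$ for each $I$ in turn. During time $s$ we have $U\ge U_{s-1}$, so \eqref{UA} gives $W_I\le AU$, and \eqref{onestep} applies. Put
\[
P=\sum_s\PP(Z_s\notin G_s),\qquad N=\sum_s(|G_s|+1).
\]
There are at most $N$ steps, and their values of $\varepsilon$ add up to $\mathcal E$ of the final function. So the final value $V$ satisfies
\[
V\le9P+6\sqrt N\,(8V)^{1/4}.
\]
This implies $V\le18P+55N^{2/3}$. The final function is at least $U_t$, so $\E M_t^2\le V$.

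\section{Proof of Lemma \ref{lem:rank}: Counter Bound}\label{app:rank}
Suppose that $\E|M_t|^2>(j+\delta)t$. We show that, with probability bounded away from zero, the state at a random time carries $j+1$ dimensions of information at almost every time scale. This will contradict the size of the sets $G_s$. In this appendix, $C$ depends only on $d,B,\delta$, and $\|\cdot\|$ is the Frobenius norm.

\emph{Step 1: Block scores.} For $a\le a'$, define
\[
Y_{a,a'}=\E[\xi_{a+1}+\dots+\xi_{a'}\,|\,\F_a,Z_{a'}],\qquad v(a,a')=\E|Y_{a,a'}|^2.
\]
Given $\F_a$, the vector $Y_{a,a'}$ is centered and has covariance at most $(a'-a)I_d$. By Jensen's and Azuma's inequalities, its conditional third moment is at most $C(a'-a)^{3/2}$.

Take a partition $a=s_0\le\dots\le s_p=a'$, and write $Y_l=Y_{s_{l-1},s_l}$. These are martingale differences. By the Markov property, further conditioning on $Z_{a'}$ in the definition of $Y_l$ does not change it. Hence
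\begin{equation}\label{proj}
Y_{a,a'}=\E\Big[\sum_lY_l\,\Big|\,\F_a,Z_{a'}\Big],\qquad
\E\Big|\sum_lY_l-Y_{a,a'}\Big|^2=\sum_lv(s_{l-1},s_l)-v(a,a').
\end{equation}
In particular, $v$ is subadditive.

\emph{Step 2: A submartingale over scales.} We will choose a small $\gamma>0$, then a large integer $b$, and then $t_*$. Let $N=\lfloor(1-\gamma)\log_bt\rfloor$, $L_k=b^{N-k}$ and $t'=L_0\lfloor t/L_0\rfloor$. A \emph{level-$k$ block} is an interval $[a,a+L_k]\subset[0,t']$ with $a$ a multiple of $L_k$.

Let $\sigma$ be uniform on $\{0,\dots,t'-1\}$ and independent of the chain. Put $a_k=L_k\lfloor\sigma/L_k\rfloor$, so that $a_N=\sigma$. Let $\mathcal G_k$ be generated by $a_k$ and the history $\F_{a_k}$. These form a filtration. Define
\[
\Lambda_k=L_k^{-1}\Cov(Y_{a_k,a_k+L_k}\,|\,\mathcal G_k).
\]
Then $0\preceq\Lambda_k\preceq I_d$, and \eqref{proj} gives $\Lambda_k\preceq\E[\Lambda_{k+1}|\mathcal G_k]$.

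By subadditivity, $\E|M_t|^2=v(0,t)\le t'\,\E\tr\Lambda_0+dL_0$. So $\E\tr\Lambda_0\ge j+\frac34\delta$ for large $t$. Stop the submartingale $\tr\Lambda_k\le d$ when it first becomes at most $j+\frac\delta2$. Optional stopping gives
\begin{equation}\label{stay}
\PP\big(\tr\Lambda_k>j+\tfrac\delta2\text{ for all }k\le N\big)\ge\frac\delta{4d}.
\end{equation}

Let $m=d+3$ and $\epsilon_k=\E\|\Lambda_{k+m}-\Lambda_k\|$ for $k\le N-m$. The inner product of two positive semidefinite matrices is non-negative, so $\E\langle\Lambda_k,\Lambda_{k+m}-\Lambda_k\rangle\ge0$. Therefore $\epsilon_k^2\le\E\|\Lambda_{k+m}\|^2-\E\|\Lambda_k\|^2$. Telescoping gives $\sum_k\epsilon_k^2\le md$, and hence
\begin{equation}\label{stable}
\frac1N\sum_k\epsilon_k\le\sqrt{md/N}.
\end{equation}

\emph{Step 3: Information at one scale.} Define
\[
P_k(z)=\PP(Z_\sigma=z\,|\,\sigma,\mathcal G_k),\qquad\iota_k=\log\frac{P_{k+1}(Z_\sigma)}{P_k(Z_\sigma)}.
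\]
Since $P_N(Z_\sigma)=1$, we have $\sum_{k<N}\iota_k=-\log P_0(Z_\sigma)$. Given $(\sigma,\mathcal G_k)$, let $\mathbb Q$ be the law under which the history $\F_{a_{k+1}}$ and the state $Z_\sigma$ have their true marginals but are independent. Then $\iota_k$ is the log-likelihood ratio of the true joint law to $\mathbb Q$. So, for any event $E$ determined by this history and state,
\begin{equation}\label{change}
\PP(E,\ \iota_k\le x\,|\,\sigma,\mathcal G_k)\le e^x\,\mathbb Q(E).
\end{equation}
In particular, $\PP(\iota_k\le-x)\le e^{-x}$, and the negative part of $\iota_k$ has mean at most $1$.

Put $\chi=\frac{j+1}2(1-3\gamma)-\gamma$. Call level $k$ \emph{deficient} if $\tr\Lambda_k>j+\frac\delta2$ and $\iota_k\le\chi\log b$. We claim that, for $k\le N-m$,
\begin{equation}\label{deficient}
\PP(k\text{ is deficient})\le Cb^{-\gamma}+Cb^{d+1}\epsilon_k.
\end{equation}
Let $W$ be the sum of the block scores of the level-$(k+m)$ blocks in $[a_k,a_{k+1}]$. Given $(\sigma,\mathcal G_k)$, the vector $W$ is a function of the history $\F_{a_{k+1}}$, while $Y=Y_{a_k,\sigma}$ is a function of $Z_\sigma$. We use \eqref{change} with
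\[
E=\{|Y-W|\le\rho\},\qquad\rho=b^\gamma\sqrt{L_{k+1}}.
\]

We first show that $E$ is likely under $\PP$. Fix $\sigma$, and put $a^+=a_{k+1}+L_{k+1}$. Let $v_-$, $v_+$ and $v_{\rm all}$ be the sums of $v$ over the level-$(k+m)$ blocks in $[a_k,a_{k+1}]$, $[a^+,a_k+L_k]$ and $[a_k,a_k+L_k]$, respectively. Subadditivity gives $v(a_k,a_k+L_k)\le v(a_k,\sigma)+v(\sigma,a^+)+v_+$. Together with \eqref{proj}, this yields
\begin{align*}
\E\big[|W+Y_{a_{k+1},\sigma}-Y|^2\,\big|\,\sigma\big]
&=v_-+v(a_{k+1},\sigma)-v(a_k,\sigma)\\
&\le v_{\rm all}-v(a_k,a_k+L_k)+dL_{k+1}.
\end{align*}
Averaged over $\sigma$, the difference $v_{\rm all}-v(a_k,a_k+L_k)$ equals $L_k\E\tr(\Lambda_{k+m}-\Lambda_k)$, which is at most $\sqrt d\,L_k\epsilon_k$. Also $\E|Y_{a_{k+1},\sigma}|^2\le dL_{k+1}$. By Markov's inequality,
\begin{equation}\label{likely}
\PP(E^c)\le C(b\epsilon_k+b^{-2\gamma}).
\end{equation}

We next show that $E$ is unlikely under $\mathbb Q$. Condition on $(\sigma,\mathcal G_k)$, fix $y$, and let $\varphi(w)=\exp(-|w-y|^2/(2\rho^2))$. The second and third derivatives of $\varphi$ are bounded by $C\rho^{-2}$ and $C\rho^{-3}$. Following Lindeberg's method, replace the summands of $W$, from last to first, by independent centered Gaussian vectors of covariance $L_{k+m}\Lambda_k$. Call their sum $\Gamma$.

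In each replacement, expand $\varphi$ to second order. The first-order terms vanish. The second-order terms differ only through the difference between the conditional covariance of the summand and $L_{k+m}\Lambda_k$. There are at most $b^m$ summands. With $\tilde\epsilon_k=\E[\|\Lambda_{k+m}-\Lambda_k\|\,|\,\mathcal G_k]$, we obtain
\[
|\E\varphi(W)-\E\varphi(\Gamma)|\le C\rho^{-2}L_k\tilde\epsilon_k+Cb^m\rho^{-3}L_{k+m}^{3/2}\le Cb\tilde\epsilon_k+Cb^{-d/2},
\]
where we used $\rho^2\ge L_{k+1}$ and $m=d+3$. A Gaussian integral gives
\[
\E\varphi(\Gamma)\le\det\big(I_d+\rho^{-2}(a_{k+1}-a_k)\Lambda_k\big)^{-1/2}.
\]

Suppose that $\tr\Lambda_k>j+\frac\delta2$. The eigenvalues of $\Lambda_k$ are at most $1$, so at least $j+1$ of them exceed $\delta/(2d)$. Suppose also that $a_{k+1}-a_k\ge b^{1-\gamma}L_{k+1}$, which fails with probability at most $2b^{-\gamma}$. Then $\E\varphi(\Gamma)\le Cb^{-(j+1)(1-3\gamma)/2}$. Since $y$ was arbitrary and $j+1\le d$,
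\[
\mathbb Q(E)\le\sup_y\PP(|W-y|\le\rho\,|\,\sigma,\mathcal G_k)\le Cb^{-\chi-\gamma}+Cb\tilde\epsilon_k.
\]
Substitute this in \eqref{change} with $x=\chi\log b$, take expectations, and add \eqref{likely}. This proves \eqref{deficient}.

\emph{Step 4: Counting states.} Choose $\gamma$ so small that
\[
((1-\gamma)\chi-\gamma)(1-2\gamma)\ge\frac{j+1}2-\frac\delta2.
\]
By \eqref{stable} and \eqref{deficient}, the expected fraction of deficient levels among $k<N$ is at most
\[
Cb^{-\gamma}+Cb^{d+1}\sqrt{md/N}+m/N.
\]
Choose $b$ large, and then $t_*$ large. By Markov's inequality, each of the following then fails with probability at most $\delta/(16d)$:
\begin{enumerate}
\item at most $\gamma N$ levels are deficient;
\item the negative parts of the $\iota_k$ sum to at most $\gamma N\log b$.
\end{enumerate}
By \eqref{stay}, with probability at least $\delta/(8d)$ both hold and all the traces exceed $j+\frac\delta2$. On that event, since $N\log b\ge(1-2\gamma)\log t$ for large $t$,
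\[
-\log P_0(Z_\sigma)=\sum_{k<N}\iota_k\ge((1-\gamma)\chi-\gamma)N\log b\ge\Big(\frac{j+1}2-\frac\delta2\Big)\log t.
\]
On the other hand, $t'\ge t/2$, so the hypotheses of the lemma give
\[
\PP\Big(P_0(Z_\sigma)\le t^{-\frac{j+1}2+\frac\delta2}\Big)\le\PP(Z_\sigma\notin G_\sigma)+t^{-\frac{j+1}2+\frac\delta2}\,\E|G_\sigma|\le2\eta+2t^{-\delta/2}.
\]
For $\eta=\delta/(32d)$ and large $t$, the right side is less than $\delta/(8d)$. This contradiction proves the lemma.

\begin{thebibliography}{99}
\bibitem{kt} R. Krichevsky and V. Trofimov, ``The performance of universal encoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, no. 2, 1981.
\bibitem{rissanen} J. Rissanen, ``Universal coding, information, prediction, and estimation,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, no. 4, 1984.
\bibitem{clarke} B. S. Clarke and A. R. Barron, ``Jeffreys' prior is asymptotically least favorable under entropy risk,'' \emph{J. Statist. Plann. Inference}, vol. 41, 1994.
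\bibitem{kosut} O. Kosut and L. Sankar, ``Asymptotics and non-asymptotics for universal fixed-to-variable source coding,'' arXiv:1412.4444.
\bibitem{beirami} A. Beirami and F. Fekri, ``Fundamental limits of universal lossless one-to-one compression of parametric sources,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2014.
\bibitem{iri} N. Iri and O. Kosut, ``Fine asymptotics for universal one-to-one compression of parametric sources,'' arXiv:1612.06448.
\bibitem{hellman} M. E. Hellman and T. M. Cover, ``Learning with finite memory,'' \emph{Ann. Math. Statist.}, vol. 41, no. 3, 1970.
\bibitem{survey} T. Berg, O. Ordentlich, and O. Shayevitz, ``Statistical inference with limited memory: A survey,'' arXiv:2312.15225.
\bibitem{leighton} F. T. Leighton and R. L. Rivest, ``Estimating a probability using finite memory,'' \emph{IEEE Trans. Inf. Theory}, vol. 32, no. 6, 1986.
\bibitem{berg} T. Berg, O. Ordentlich, and O. Shayevitz, ``Deterministic finite-memory bias estimation,'' arXiv:2206.09390.
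\bibitem{rajwan} D. Rajwan and M. Feder, ``Universal finite memory machines for coding binary sequences,'' in \emph{Proc. Data Compression Conf.}, 2000.
\bibitem{meron} E. Meron and M. Feder, ``Finite-memory universal prediction of individual sequences,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, no. 7, 2004.
\bibitem{jain} A. Jain and H. Tyagi, ``Effective memory shrinkage in estimation,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018.
\bibitem{wu} Z. Wu, Z. Wang, and M. Deng, ``The cost of working memory in streaming mean estimation,'' arXiv:2610.39540.
\bibitem{bgw} M. Braverman, S. Garg, and D. P. Woodruff, ``The coin problem with applications to data streams,'' in \emph{Proc. IEEE FOCS}, 2020.
\bibitem{bgz} M. Braverman, S. Garg, and O. Zamir, ``Tight space complexity of the coin problem,'' in \emph{Proc. IEEE FOCS}, 2021; ECCC TR21-083.
\bibitem{kitaev} A. Yu. Kitaev, ``Quantum measurements and the Abelian stabilizer problem,'' arXiv:quant-ph/9511026.
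\bibitem{gill} R. D. Gill and B. Y. Levit, ``Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound,'' \emph{Bernoulli}, vol. 1, 1995.
\bibitem{overhang} M. Paterson, Y. Peres, M. Thorup, P. Winkler, and U. Zwick, ``Maximum overhang,'' \emph{Amer. Math. Monthly}, vol. 116, no. 9, 2009.
\bibitem{hochman} M. Hochman, ``On self-similar sets with overlaps and inverse theorems for entropy,'' \emph{Ann. of Math.}, vol. 180, 2014.
\bibitem{langdon} J. Rissanen and G. G. Langdon, ``Universal modeling and coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, no. 1, 1981.
\end{thebibliography}

\end{document}
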